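\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Comb domains of quasiperiodic Schr\"odinger operators: the exact arithmetic conditions}
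\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the frequency vectors for which small analytic quasiperiodic potentials have comb domains with exponentially decaying slits, and those for which the converse holds. The two conditions coincide for two frequencies and differ for three or more.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H_V=-\partial_x^2+V$ act on $L^2(\R)$, with a real quasiperiodic potential
\[
V(x)=U(\omega x),\qquad U(\theta)=\sum_{n\in\Z^\nu}c(n)e^{in\theta},\qquad \theta\in\T^\nu=(\R/2\pi\Z)^\nu .
\]
Throughout, $\nu\ge2$, the entries of $\omega\in\R^\nu$ are rationally independent, and $|n|$ is the $\ell^1$ norm. The gap labelling theorem of Johnson--Moser \cite{JM} gives the spectrum the form
\[
\cS=[E_0,\infty)\setminus\bigcup_{m\omega>0}(E_m^-,E_m^+),
\]
where the rotation number $k(E)$ equals $k_m:=m\omega/2$ on the $m$-th gap. We write $\gamma_m=E_m^+-E_m^-$.

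The rotation number and the Lyapunov exponent $L$ combine into the Marchenko--Ostrovskii map $w=-L+ik$ \cite{JM,MO}, which is conformal on $\C\setminus[E_0,\infty)$. We say that $V$ \emph{has a comb} if $L=0$ on $\cS$. In that case the image of $-iw$ is
\begin{equation}\label{comb}
\Omega=\C_+\setminus\bigcup_{m\ne0}(k_m,k_m+ih_m],
\end{equation}
where $h_m=h_{-m}$ is the maximum of $L$ on $[E_m^-,E_m^+]$; see \cite{EY}. Conversely, if the image has this form with $h_m\to0$, then $L=0$ on $\cS$ by Carath\'eodory's theorem. Such a domain determines $\cS$ up to translation. We denote by $\cR(\cS)$ the set of reflectionless potentials with spectrum $\cS$, and by $\cP(\omega,\ve,\kappa)$ the set of potentials with $|c(n)|\le\ve e^{-\kappa|n|}$ for all $n$.

Building on \cite{DG}, Binder--Damanik--Goldstein--Luki\'c \cite{BDGL} proved the following two statements for Diophantine $\omega$. (We have absorbed their factor $2\pi$ into $\omega$.)
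\begin{itemize}
\item[(D)] For each $\kappa_0\in(0,1]$ and all small $\ve$, every $V\in\cP(\omega,\ve,\kappa_0)$ has a comb, with $h_m\le\ve^{1/2}e^{-\kappa_0|m|/5}$, and each $h_m$ is continuous in $V$.
\item[(I)] For each $\kappa_0\in(0,1]$ and all small $\ve$, if $h_m\le\ve e^{-\kappa|m|}$ with $\kappa\ge5\kappa_0$ and $\min\cS=0$, then $\cR(\cS)\subset\cP(\omega,\ve^{1/4},\kappa/3)$.
\end{itemize}

For Diophantine frequencies, Leguil--You--Zhao--Zhou \cite{LYZZ} had refined Eliasson's scheme \cite{El} to obtain decay of the gaps at any rate below the width of analyticity. For discrete operators with one frequency, Liu--Shi \cite{LS} proved exponential decay at certain Liouville frequencies, and Ge--You--Zhou \cite{GYZ} found exact rates for the almost Mathieu operator. Local almost reducibility holds for every $\omega$ when $\nu=2$, by Hou--You \cite{HY}. For general $\nu$, reducibility and almost reducibility have been obtained under conditions of Brjuno--R\"ussmann type \cite{CC,CM}. In the related problem of linearizing torus diffeomorphisms, Argentieri--Corsi \cite{AC} showed that the Brjuno condition can be weakened.

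In this paper we find necessary and sufficient conditions on $\omega$ for (D) and for (I). They involve two arithmetic quantities. The first is the usual exponent
\[
\beta(\omega)=\limsup_{|n|\to\infty}\frac1{|n|}\log\frac1{|n\omega|}\in[0,\infty].
\]
The second measures how small divisors accumulate when resonant vectors add up to more strongly resonant ones. For integers $j\ge0$ let
\[
R_j=\{n\in\Z^\nu\mid 0<|n\omega|\le e^{-j}\},\qquad \ell_j=\min_{n\in R_j}|n| .
\]

\begin{defi}
A cascade from level $J$ is a finite sequence $\cC=(\cC_J,\dots,\cC_{J'})$ of nonempty finite lists of vectors, repetitions allowed, such that the entries of $\cC_j$ lie in $R_j$, and $\cC_{j+1}$ is obtained by partitioning $\cC_j$ into groups and summing each group. We set
\[
\mass\cC=\sum_{n\in\cC_J}|n|,\qquad \size\cC=\sum_{j=J}^{J'}\#\cC_j,\qquad
B_J=\sup_{\cC}\frac{\size\cC}{\mass\cC},\qquad B(\omega)=\lim_{J\to\infty}B_J .
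\]
\end{defi}

The limit exists in $[0,\infty]$, since repeating the first list shows that $B_J\ge B_{J+1}$. For the direct problem, the critical value of $\kappa$ is $2B(\omega)$:

\begin{theorem}\label{thmD}
Let $\kappa>0$.
\begin{enumerate}[(a)]
\item If $0<\rho<\kappa-2B(\omega)$, there are $\ve_0,C>0$, depending on $\omega,\kappa,\rho$, such that for $\ve\le\ve_0$ every $V\in\cP(\omega,\ve,\kappa)$ has a comb, with
\[
h_m\le C\ve\,|m\omega|\,e^{-\rho|m|}.
\]
Each $h_m$ is continuous on $\cP(\omega,\ve,\kappa)$ in the uniform norm.
\item If $\kappa<2B(\omega)$, there is no $\lambda>0$ for which $V(x)=-\lambda\sum_{n\ne0}e^{-\kappa|n|}e^{in\omega x}$ has a comb with $\sum_m h_m/|m\omega|<\infty$. If $B(\omega)=\infty$, the same is true of $V(x)=-\lambda\sum_{a=1}^\nu\cos\omega_ax$.
\item If $\rho>\max(\kappa-2\beta(\omega),0)$, there are no $\ve,C>0$ such that $h_m\le Ce^{-\rho|m|}$ for all $m$ and all periodic $V\in\cP(\omega,\ve,\kappa)$.
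\end{enumerate}
\end{theorem}

For the inverse problem, the critical value is $2\beta(\omega)$, and this is also the exact loss in the rate:

\begin{theorem}\label{thmI}
Let $\kappa>0$. Consider domains \eqref{comb} with $0\le h_m=h_{-m}\le\ve e^{-\kappa|m|}$, and normalize the corresponding spectra by $\min\cS=0$.
\begin{enumerate}[(a)]
\item If $0<\rho<\kappa-2\beta(\omega)$, there are $\ve_0,C>0$, depending only on $\omega$ and $\kappa-\rho$, such that $\cR(\cS)\subset\cP(\omega,C\ve,\rho)$ whenever $\ve\le\ve_0$.
\item If $\rho>\max(\kappa-2\beta(\omega),0)$, then for every $\ve>0$ there are such a domain and a potential in $\cR(\cS)$ which lies in $\cP(\omega,C,\rho)$ for no $C$.
\end{enumerate}
\end{theorem}

The two quantities compare as follows.

\begin{theorem}\label{thmA}
\begin{enumerate}[(a)]
\item Always $\beta(\omega)\le B(\omega)$. If $\omega$ is a Brjuno vector, then $B(\omega)=0$.
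\item If $\nu=2$, then $B(\omega)=\beta(\omega)$.
\item For every $\nu\ge3$ there is an $\omega$ with $\beta(\omega)=0$ and $B(\omega)=\infty$.
\end{enumerate}
\end{theorem}

\begin{coro}
Statement {\rm(D)} holds if and only if $B(\omega)=0$. Statement {\rm(I)} holds if and only if $\beta(\omega)=0$.
\end{coro}

\begin{proof}
Sufficiency follows from Theorems~\ref{thmD}(a) and \ref{thmI}(a), the latter with $\rho=\kappa-\kappa_0$. If $\beta>0$, both statements fail for small $\kappa_0$, by Theorems~\ref{thmD}(c) and \ref{thmI}(b). If $\beta=0<B$, exponential decay of $h_m$ implies $\sum h_m/|m\omega|<\infty$, so (D) fails by Theorem~\ref{thmD}(b).
\end{proof}

Whenever (D) or (I) holds at all, it thus holds with a prefactor linear in $\ve$ and an arbitrarily small loss in the rate. For the frequencies of Theorem~\ref{thmA}(c), (I) holds, while (D) fails for a sum of cosines at every nonzero coupling.

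The rate $\kappa-2B$ in Theorem~\ref{thmD}(a) is optimal whenever $B=\beta$. This includes all $\omega\in\R^2$ and all $\omega$ for which (D) holds. If $\beta<B<\kappa/2$, we only show that the best rate lies between $\kappa-2B$ and $\kappa-2\beta$. If $0<2\beta<\kappa<2B$, part (b) rules out exponential decay of $h_m/|m\omega|$, but for $h_m$ itself it only rules out rates above $\beta$. We do not treat the endpoint cases.

Theorem~\ref{thmA} is proved in Section~\ref{secA}. The idea of counting small divisors along trees goes back to Siegel \cite{Si} and Brjuno \cite{Br}. In Section~\ref{secD} we prove Theorem~\ref{thmD}(a) by a KAM iteration. It uses Eliasson's treatment of resonances \cite{El}, the elimination of nonresonant modes from \cite{HY}, and a geometric rate of convergence as in the R\"ussmann--P\"oschel method \cite{Po}. Wang--You \cite{WY} have run a KAM scheme with a fixed subadditive Fourier weight. Here the weight is rebuilt from $\omega$ at every step, and the off-diagonal entries carry a weight of their own. In Section~\ref{secN} we prove the rest of Theorem~\ref{thmD}, by showing that every cascade contributes to a positive heat kernel on $\Z^\nu$. In Section~\ref{secI} we prove Theorem~\ref{thmI}(a) by solving a Riemann--Hilbert problem on the slits of the comb; see \cite{DZZ,MN} for related problems posed in the spectral parameter. Section~\ref{secT} contains the examples for Theorem~\ref{thmI}(b).

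\section{Cascades of Small Divisors}\label{secA}

Since $\Z^\nu\omega$ is dense in $\R$, every vector of $\Z^\nu$ is a sum of elements of $R_j$. Note also that $\ell_j\to\infty$. All lists of a cascade have the same sum, which we call its \emph{total}. Both $\#\cC_j$ and $\sum_{n\in\cC_j}|n|$ are nonincreasing in $j$.

\begin{proof}[Proof of Theorem~\ref{thmA}(a)]
A single vector $r\in R_J$, repeated for as long as possible, is a cascade of mass $|r|$ and size at least $\log(1/|r\omega|)-J$. Hence $B\ge\beta$. For every cascade, $\#\cC_j\le\mass\cC/\ell_j$, so $B_J\le\sum_{j\ge J}1/\ell_j$. The Brjuno condition
\[
\sum_{s\ge0}2^{-s}\max_{0<|n|\le2^s}\log\frac1{|n\omega|}<\infty
\]
is equivalent to $\sum_j1/\ell_j<\infty$, as one sees by summing $2^{-s}$ over the pairs $(s,j)$ with $\ell_j\le2^s$ in both orders.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(b)]
We may assume $\beta<\infty$. Fix $b>\beta$ and take $J$ large, so that $\log(1/|n\omega|)\le b|n|$ on $R_J$. In the plane,
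\begin{equation}\label{det}
|\det(n,n')|\le C_0\big(|n|\,|n'\omega|+|n'|\,|n\omega|\big).
\end{equation}
So for $j\ge J$ the vectors of $R_j$ of length at most $e^{j/2}$, if there are any, are multiples of one primitive vector $r_j\in R_j$. Call $n\in R_j$ \emph{special} if it is a multiple of $r_j$, and \emph{ordinary} otherwise. Let $b_j\downarrow b$ solve $b_j=(1+4C_0e^{-j/2})b_{j+1}+e^{-j/2}$, and define on $R_j$
\[
\Phi_j(ur_j)=|u|\cdot\#\{j'\ge j\mid r_j\in R_{j'}\},\qquad \Phi_j(n)=b_j|n|\quad\text{for ordinary }n .
\]
Then $1\le\Phi_j(n)\le b_j|n|$. We claim that if $n_1,\dots,n_d\in R_j$ have sum $n\in R_{j+1}$, then
\begin{equation}\label{budget}
\sum_a\Phi_j(n_a)\ge d+\Phi_{j+1}(n).
\end{equation}
If all $n_a$ are special, then $r_j\in R_{j+1}$ and $r_{j+1}=\pm r_j$, and \eqref{budget} is the triangle inequality. Otherwise suppose that $d'\ge1$ of them are ordinary, with lengths adding up to $T$. Then $d'\le e^{-j/2}T$. If there are special entries, their sum $ur_j$ obeys $|u||r_j\omega|\le2d'e^{-j}$. By \eqref{det}, each ordinary entry has length at least $1/(2C_0|r_j\omega|)$, so $|ur_j|\le4C_0e^{-j/2}T$. Therefore $d'+\Phi_{j+1}(n)\le b_jT$. Each special entry adds at least $1$ to the left side of \eqref{budget}, and the claim follows.

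Summing \eqref{budget} over a cascade, and using $\Phi_j\ge1$ on its last list, gives $B_J\le b_J$. Thus $B\le b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(c)]
It suffices to treat $\nu=3$. Indeed, appending coordinates cannot decrease $B$, and for almost every choice of them it preserves $\beta=0$, by the Borel--Cantelli lemma.

We construct Diophantine vectors $\omega^{(s)}$, nonzero vectors $u_s\perp\omega^{(s)}$, and integers $j_s$ with the following property. There are finite sets $F_j\subset\{n\mid0<|n\omega^{(s)}|<e^{-j}\}$, $0\le j\le j_s$, such that every sufficiently long $l\in\Z^3$ within distance $2$ of the ray $\R_+u_s$ is the total of a cascade $(\cC_0,\dots,\cC_{j_s})$, with the entries of $\cC_j$ in $F_j$, and
\begin{equation}\label{induct}
\mass\cC\le(2-2^{-s})|l|,\qquad \size\cC\ge|l|\sum_{1\le s'<s}\frac1{20s'} .
\end{equation}
For $s=1$ take a Diophantine vector with entries in $(-1,1)$, any $u_1$, $j_1=0$, and for $F_0$ the unit vectors.

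Given step $s$, choose a primitive vector $r$ within distance $2$ of $\R_+u_s$, with $N=|r|$ large. This is possible because the direction of $u_s$ is irrational. The plane $\{\omega\mid r\omega=e^{-N/s}\}$ passes within $C/N$ of $\omega^{(s)}$. For $n\notin\Z r$, the gradient of $\omega\mapsto n\omega$ along this plane has length at least $1/N$. Hence, in a disc of radius $1/N$ in the plane, the set where $|n\omega|<cN^{-2}|n|^{-4}$ has relative measure $O(c|n|^{-4})$. For a small absolute constant $c$ we can therefore pick $\omega^{(s+1)}$ with
\begin{equation}\label{next}
|\omega^{(s+1)}-\omega^{(s)}|\le C/N,\qquad r\omega^{(s+1)}=e^{-N/s},\qquad
|n\omega^{(s+1)}|\ge cN^{-2}|n|^{-4}\quad(n\notin\Z r).
\end{equation}
This vector is Diophantine. For large $N$ it satisfies the strict inequalities imposed on the sets $F_j$.

Let $j_{s+1}=\lfloor N/10s\rfloor$ and $\sigma=e^{-j_{s+1}}$. Dirichlet's theorem, in a coordinate plane not containing $r$, gives $n\notin\Z r$ with $|n|\le C/\sigma$ and $-\sigma<n\omega^{(s+1)}<0$. Define $\lambda>0$ by requiring $u_{s+1}=r+\lambda n\perp\omega^{(s+1)}$. By \eqref{next}, $\lambda|n|\le CN^2e^{-N/s}\sigma^{-5}\le1$.

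A long vector within distance $2$ of the new ray has the form $l=ar+\lfloor a\lambda\rfloor n+l'$, with $l'$ in a finite set. Take $a$ copies of the cascade with total $r$, each prolonged by the single entry $r$ on the levels $j_s+1,\dots,j_{s+1}$. On all levels, add $\lfloor a\lambda\rfloor$ copies of $n$, and the terms of a fixed decomposition of $l'$ into elements of the set $R_{j_{s+1}+1}$ of $\omega^{(s+1)}$. The added entries have mass at most $a+O(1)$, and $\big||l|-aN\big|\le a+O(1)$ as $a\to\infty$. The prolongation increases the size by $a(j_{s+1}-j_s)$. For large $N$ this proves \eqref{induct} at step $s+1$.

For large $N$, \eqref{next} also gives
\[
|n\omega^{(s+1)}|\ge(1-2^{-s})|n\omega^{(s)}|\quad(|n|\le\log^2N),\qquad
|n\omega^{(s+1)}|\ge e^{-|n|/s}\quad(|n|>\log^2N).
\]
Let the successive values of $N$ grow so fast that $\omega^{(s)}$ converges to a vector $\omega$ for which all the cascades above remain valid. The last display shows that $\omega$ has rationally independent entries and $\beta(\omega)=0$. By \eqref{induct}, $B_0=\infty$. Since $B_0\le J+B_J$, we get $B(\omega)=\infty$.
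\end{proof}

\section{From Potentials to Combs}\label{secD}

A \emph{weight} is an even subadditive function $p:\Z^\nu\to[0,\infty)$ with $p(0)=0$. The arithmetic of $\omega$ enters this section only through the following lemma.

\begin{lemma}\label{lemW}
Let $0<\rho<\kappa'-2B(\omega)$. There are integers $j_s=j_0+s\Delta$, with $\Delta\ge1$, such that for every $\Lambda\ge0$ there are weights $p_s$, $s\ge0$, with
\[
p_0(n)=\kappa'|n|+\Lambda1_{n\ne0},\qquad p_s(n)\ge p_*(n):=\rho|n|+\Lambda1_{n\ne0},\qquad
p_{s+1}\le p_s-D\ \text{ on }R_{j_s},
\]
where $D=2\Delta+8$.
\end{lemma}

\begin{proof}
Since $\Lambda1_{n\ne0}$ is a weight, we may assume $\Lambda=0$. Choose $J,\Delta$ with $\kappa'-DB_J/\Delta\ge\rho$, and let $j_0=J+\Delta-1$. Define
\[
p_{s+1}(n)=\inf\Big\{\sum_a\big(p_s(n_a)-D\big)\ \Big|\ n=\sum_an_a,\ n_a\in R_{j_s}\Big\},
\]
where the empty sum is allowed for $n=0$. Only the lower bound needs proof. Unwinding the recursion shows that $p_{s+1}(n)$ is an infimum of expressions
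\[
\kappa'\sum_{l\in\cL_0}|l|-D\sum_{s'=0}^s\#\cL_{s'},
\]
where $\cL_{s'}$ is a list in $R_{j_{s'}}$ with sum $n$, and each list arises from the previous one by grouping. Using $\cL_{s'}$ on the $\Delta$ levels ending with $j_{s'}$ produces a cascade $\cC$ from level $J$. The expression equals $\kappa'\mass\cC-D\Delta^{-1}\size\cC\ge\rho\mass\cC\ge\rho|n|$.
\end{proof}

Call $q:\Z^\nu\to[0,\infty)$ \emph{compatible} with the weight $p$ if
\begin{equation}\label{compat}
|q(n)-q(n')|\le p(n-n')\le q(n)+q(n').
\end{equation}
Every translate of $p$ is an example. For matrix functions on $\T^\nu$ of the form $X=\left(\begin{smallmatrix}a&b\\ \bar b&\bar a\end{smallmatrix}\right)$ put
\[
\|X\|_{p,q}=\sum_n|\hat a(n)|e^{p(n)}+\sum_n|\hat b(n)|e^{q(n)} .
\]
By \eqref{compat}, this norm defines a real Banach algebra. The \emph{system} $(\alpha,F)$ is the equation
\[
Y'=\big(i\alpha\sigma_3+F(\theta+\omega x)\big)Y,\qquad
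\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad F=\begin{pmatrix}if&g\\ \bar g&-if\end{pmatrix},
\]
with $\alpha$ and $f$ real. For $Y=(y,\bar y)^T$ it reads $y'=i(\alpha+f)y+g\bar y$. Its Lyapunov exponent and rotation number therefore obey
\begin{equation}\label{apriori}
L\le\|F\|_{p,q},\qquad|k-\alpha|\le\|F\|_{p,q}.
\end{equation}
All our conjugations between systems are continuous maps $\T^\nu\to SU(1,1)$ homotopic to a constant. They preserve $L$, $k$, and uniform hyperbolicity.

The next lemma is a version of the nonresonant elimination of \cite{HY}.

\begin{lemma}\label{lemE}
If $\|F\|_{p,q}\le\delta\le\eta/100$, then $(\alpha,F)$ is conjugate to a system $(\alpha,\tilde F)$ with $\|\tilde F\|_{p,q}\le(1+6\delta/\eta)\delta$, such that $\tilde f$ contains only modes $n$ with $|n\omega|\le\eta$, and $\tilde g$ only modes with $|n\omega-2\alpha|\le\eta$.
\end{lemma}

\begin{proof}
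Let $\Pi$ be the projection of the algebra onto these modes, and let $\cD X=\omega\cdot\nabla X-[i\alpha\sigma_3,X]$. On $\ker\Pi$, the operator $\cD$ has an inverse of norm at most $1/\eta$. With $Z=\cD^{-1}(1-\Pi)X$, the map
\[
X\mapsto F+FZ-Z\,\Pi X
\]
sends the ball $\|X\|\le2\delta$ into the ball $\|X-F\|\le6\delta^2/\eta$, with Lipschitz constant at most $5\delta/\eta$. At its fixed point, $P=1+Z$ satisfies $\cD P=FP-P\,\Pi X$, which is the conjugation equation. Dividing $P$ by $\sqrt{\det P}>0$ replaces $\Pi X$ by its traceless part. This neither increases the norm nor creates nonresonant modes.
\end{proof}

\begin{lemma}\label{lemC}
Let $A=\left(\begin{smallmatrix}ia&b\\ \bar b&-ia\end{smallmatrix}\right)$ be constant, with $a\in\R$, and let $\delta>0$. There is $P\in SU(1,1)$ with $(|P_{11}|+|P_{12}|)^2\le\max(1,2|b|/\delta)$ such that the corresponding entries of $P^{-1}AP$ satisfy either $|b'|\le\delta$, or $a'=0$ and $b'>\delta$.
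\end{lemma}

\begin{proof}
Using a rotation, we may assume $b>\delta$. By symmetry, let $a\ge0$. A hyperbolic one-parameter subgroup acts by
\[
a'+b'=\lambda^{-1}(a+b),\qquad a'-b'=\lambda(a-b),\qquad \lambda=(|P_{11}|+|P_{12}|)^2\ge1 .
\]
Increase $\lambda$ until $b'=\delta$ or $a'=0$. Up to that moment $b'\le2b/\lambda$. For $a\ge b$ this follows by subtracting the two formulas, and for $a<b$ from $b'\le a'+b'$. So we stop at some $\lambda\le2b/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}(a)]
Fix $\kappa'<\kappa$ with $\rho<\kappa'-2B$. With the integers of Lemma~\ref{lemW}, put
\[
\eta_s=\tfrac12e^{-j_s},\qquad\delta_s=2^{-s}\eta_s/100,\qquad
e^{d_s}=(1+2^{-s})\,\delta_s/\delta_{s+1}\le4e^{\Delta}.
\]
Define $\ve_0$ by $\ve_0\sum_ne^{-(\kappa-\kappa')|n|}=\delta_0^2/16$, and use the weights $p_s$ with $\Lambda=\log(\ve_0/\ve)$. Then $\sum|c(n)|e^{p_0(n)}\le\delta_0^2/16$, and in particular $E_0\ge-\delta_0^2/16$.

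Fix $E\ge E_0$ and let $\alpha_0=\max(E,\delta_0^2/16)^{1/2}$. The substitution $y=u'+i\alpha_0u$ turns $H_Vu=Eu$ into a system $(\alpha_0,F_0)$ with $f=ig=-(U-E+\alpha_0^2)/2\alpha_0$. With $q_0=p_0$, the bound
\begin{equation}\label{step}
\|F_s\|_{p_s,q_s}\le\delta_s
\end{equation}
holds for $s=0$.

\emph{The inductive step.} Assume \eqref{step}, with $q_s$ compatible with $p_s$. Lemma~\ref{lemE} with $\eta=\eta_s$ gives $\tilde F$ of norm at most $e^{d_s}\delta_{s+1}$. Let $X_s=\{n\mid|n\omega-2\alpha_s|\le\eta_s\}$. The nonzero modes of $\tilde f$ lie in $R_{j_s}$, and so do the differences of distinct points of $X_s$. Hence
\begin{equation}\label{drop}
p_{s+1}(n-n')\le q_s(n)+q_s(n')-D,\qquad n,n'\in X_s,\ n\ne n'.
\end{equation}
We move the mean of $\tilde f$ into $\alpha_s$ and call the result $\tilde\alpha$. There are two cases.

\emph{Case 1: $q_s\ge d_s$ on $X_s$.} Put
\[
q_{s+1}(n)=\inf_{n'\in X_s}\big(q_s(n')-d_s+p_{s+1}(n-n')\big).
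\]
Since $D\ge2d_s$, we have $p_{s+1}(n-n')\le q_s(n)+q_s(n')-2d_s$ for all $n,n'\in X_s$, including $n=n'$. With subadditivity, this shows that $q_{s+1}$ is compatible with $p_{s+1}$. Also $q_{s+1}\le q_s-d_s$ on $X_s$. Every remaining mode has thus had its weight lowered by at least $d_s$, and \eqref{step} holds at step $s+1$ with $\alpha_{s+1}=\tilde\alpha$.

\emph{Case 2: $q_s(m)<d_s$ for some $m\in X_s$.} We call $m$ the \emph{center} of the step, and choose $m=0$ whenever this is allowed. Put $q_{s+1}=p_{s+1}(\cdot-m)$. Let $b$ be the $m$-th Fourier coefficient of $\tilde g$, and let $F^\flat$ be what remains of $\tilde F$ without this mode. By \eqref{drop},
\[
|b|\le e^{d_s-q_s(m)}\delta_{s+1},\qquad\|F^\flat\|_{p_{s+1},q_{s+1}}\le e^{d_s+q_s(m)-D}\delta_{s+1}.
\]
In the frame $Q=e^{i(m\theta)\sigma_3/2}$, the system without $F^\flat$ is constant, with entries $a=\tilde\alpha-k_m$ and $b$. Apply Lemma~\ref{lemC} with $\delta=\delta_{s+1}/2$, and conjugate by $QPQ^{-1}$. Since $q_{s+1}(m)=0$, this matrix and its inverse have norm $|P_{11}|+|P_{12}|$ in the new algebra. So the conjugate of $F^\flat$ has norm at most
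\[
4e^{d_s-q_s(m)}\cdot e^{d_s+q_s(m)-D}\delta_{s+1}\le64e^{-8}\delta_{s+1}\le\delta/10 .
\]
If $|b'|\le\delta$, we obtain \eqref{step} at step $s+1$, with $\alpha_{s+1}=k_m+a'$. Otherwise we \emph{stop}. In that event the equation in the rotating frame satisfies $|y'-b'\bar y|\le b'|y|/10$. The cone $|\arg y|\le\pi/8$ is then invariant and uniformly expanded. Hence the system is uniformly hyperbolic, $k(E)=k_m$, and $E\notin\cS$ by Johnson's theorem \cite{Jo}.

If the process never stops, then $L(E)=0$ by \eqref{apriori}. Thus $L=0$ on $\cS$.

\emph{The heights.} Let $E$ lie in the gap with label $m\ne0$. Then $L(E)>0$, so the process stops at some step $s_1$, whose center must be $m$. Let $s_0$ be the first index with $\eta_{s_0}<2|m\omega|$. For $s<s_0$, \eqref{apriori} gives $|2\alpha_s|\le|m\omega|+2\delta_s\le\eta_s$, that is, $0\in X_s$. By induction, all these steps have $q_s=p_s$ and center $0$. Therefore $s_1\ge s_0$ and $q_{s_0}=p_{s_0}\ge p_*$.

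In both cases of the inductive step, $q_{s+1}(n)\ge\inf_{n'}\big(q_s(n')-d_s+p_*(n-n')\big)$. As $p_*$ is subadditive, we get $q_{s_1}\ge p_*-\sum_{s_0\le s<s_1}d_s$. Since $q_{s_1}(m)<d_{s_1}$, it follows that $p_*(m)<\sum_{s=s_0}^{s_1}d_s$. Consequently
\[
L(E)\le\delta_{s_1}=2e^\Delta\delta_{s_0}\prod_{s=s_0}^{s_1}(1+2^{-s})e^{-d_s}
\le10e^\Delta\delta_{s_0}e^{-p_*(m)}\le e^\Delta|m\omega|\,\frac{\ve}{\ve_0}\,e^{-\rho|m|}.
\]

Finally, $L\ge0$ is upper semicontinuous in $(E,V)$, continuous off the spectrum, and zero on it. So it is jointly continuous on $\R\times\cP(\omega,\ve,\kappa)$. The gap edges are $1$-Lipschitz in $V$, and hence $h_m$ is continuous.
\end{proof}

\section{Ground States and Lower Bounds on Slits}\label{secN}

We first show that short slits force $E_0$ to be an eigenvalue of the dual operator.

\begin{lemma}\label{lemH}
Let $m\omega>0$ and $b=E_m^+-E_0$. With absolute constants $c,c'>0$,
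\[
h_m\ge c\,\frac{\gamma_m}b\,L(E_0-b)\ge c'\,\frac{\gamma_m}b\,k_m .
\]
\end{lemma}

\begin{proof}
The function $L$ is positive and harmonic on $\C\setminus\cS$. Let $\tau$ be the midpoint of the gap. Harnack's inequality, applied in the disc with the gap as diameter, then in $\C_+$, and then in $\C\setminus[E_0,\infty)$, gives
\[
L(\tau)\ge\tfrac13L(\tau+i\gamma_m/4)\ge\frac{\gamma_m}{12b}L(\tau+ib)\ge c\,\frac{\gamma_m}bL(E_0-b).
\]
By the Thouless formula, $L(E_0-b)\ge\frac1\pi\int\log\big(1+\frac b{E-E_0}\big)\,dk(E)\ge\frac{\log2}\pi k_m$.
\end{proof}

For $\xi\in\R$ define an operator on $\ell^2(\Z^\nu)$ by
\[
(\hat H_\xi a)(n)=\big((n\omega+\xi)^2-E_0\big)a(n)+\sum_lc(n-l)a(l).
\]
It is nonnegative. This follows by testing $H_V-E_0\ge0$ on finite sums $\sum a(n)e^{i(n\omega+\xi)x}$ multiplied by slowly varying cutoffs.

\begin{lemma}\label{lemG}
If $V$ has a comb with $\sum h_m/|m\omega|<\infty$, then $\hat H_0a=0$ for some $a\in\ell^2$ with $a(0)\ne0$.
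\end{lemma}

\begin{proof}
By Lemma~\ref{lemH}, $\sum\gamma_m/(E_m^+-E_0)<\infty$. Hence the integral $I$ of $1/(E-E_0)$ over the gaps is finite. Let $G(\theta;E)$ be the diagonal Green's function at $x=0$ of the potential $U(\theta+\omega x)$. By Kotani's theorem \cite{K1}, for almost every $\theta$ its boundary values have argument $\pi/2$ almost everywhere on $\cS$. The exponential Herglotz representation then gives
\[
\Big|\log\frac{\sqrt{E_0-E}\,G(\theta;E)}{G(\theta;E_0-1)}\Big|\le\frac I2,\qquad E_0-1\le E<E_0 .
\]
So $\psi_E=(E_0-E)^{1/4}G^{1/2}$ is bounded above and away from zero on $\T^\nu$, uniformly in $E$. With $'=\omega\cdot\nabla$, the standard identity $G'^2-2GG''+4(U-E)G^2=1$ becomes
\[
-\psi_E''+(U-E)\psi_E=\tfrac14(E_0-E)\psi_E^{-3}.
\]
Take for $a$ the Fourier coefficients of a weak $L^2$ limit point of $\psi_E$ as $E\uparrow E_0$.
\end{proof}

For the next two lemmas, assume that $v(n):=-c(n)\ge0$ and $v(0)=0$. Let $K_t(n,n';\xi)$ be the matrix of $e^{-t\hat H_\xi}$. The Dyson expansion gives
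\begin{equation}\label{FK}
K_t(n,n';\xi)=e^{tE_0}\int\exp\Big(-\int_0^t(X_u\omega+\xi)^2du\Big)\,d\mu(X).
\end{equation}
Here $X$ runs over piecewise constant paths from $n$ to $n'$, and $\mu$ is Lebesgue measure on the jump times, multiplied by the product of $v$ over the jumps. Put
\[
P_t(r)=K_t(0,r;-r\omega/2)\in[0,1].
\]

\begin{lemma}\label{lemJ}
We have
\begin{equation}\label{sym}
K_t(n,n';\xi)\ge e^{-t(\xi+(n+n')\omega/2)^2}P_t(n'-n).
\end{equation}
If $r=\sum r_a$, $t=\sum t_a$, and $|r\omega|,|r_a\omega|\le\eta$ for all $a$, then
\begin{equation}\label{join}
P_t(r)\ge e^{-3\eta^2t}\prod_aP_{t_a}(r_a).
\end{equation}
\end{lemma}

\begin{proof}
Translating the path by $n$ amounts to shifting $\xi$ by $n\omega$, so in \eqref{sym} we may take $n=0$ and $n'=r$. Write $\xi=\zeta-r\omega/2$ and $Z_u=(X_u-r/2)\omega$. The exponent in \eqref{FK} is $-\int Z^2-2\zeta\int Z-t\zeta^2$. The involution $X_u\mapsto r-X_{t-u}$ preserves $\mu$ and $\int Z^2$, and changes the sign of $\int Z$. Since $\cosh\ge1$, \eqref{sym} follows.

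Order the $r_a$ so that every partial sum $n$ has $|n\omega|\le\eta$. To do so, always take next a term whose product with $\omega$ has sign opposite to that of the current sum, as long as one remains. Now use the semigroup property with $\xi=-r\omega/2$, keep only the partial sums as intermediate sites, and apply \eqref{sym}.
\end{proof}

The next lemma shows that a resonant vector gains a factor proportional to the time for which it stays resonant.

\begin{lemma}\label{lemM}
Suppose that $P_t(0)\ge c_0>0$ for all $t$, and fix an integer $M\ge2$. If $|r|$ is large enough, then
\[
P_{Mt}(r)\ge\tfrac13c_0^2M\,P_t(r)\qquad\text{whenever }Mt(r\omega)^2\le1 .
\]
\end{lemma}

\begin{proof}
The curve $u\mapsto e^{-u\hat H_0}\delta_0$ is continuous on $[0,\infty)$ and has a limit at infinity, so its range is precompact in $\ell^2$. Hence $K_u(0,r;0)\to0$ as $|r|\to\infty$, uniformly in $u$. Let $K$ be the symmetric matrix $K_t(\cdot,\cdot\,;-r\omega/2)$. By \eqref{sym}, for $0\le a\le M$,
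\[
K^a(0,0),\ K^a(r,r)\ge e^{-1/4}c_0,\qquad K^a(0,r)=P_{at}(r)\le e^{1/4}K_{at}(0,r;0)=o(1).
\]
View $K^a$ as a sum over walks of $a$ steps. The walks from $0$ to $0$ that avoid $r$ have total weight at least $e^{-1/4}c_0-M\,o(1)\ge c_0/2$. Among the walks of $M$ steps from $0$ to $r$, keep those that reach $r$ for the first time by a step from $0$, and sort them by the time of that step. This gives
\[
K^M(0,r)\ge M\cdot\frac{c_0}2\cdot K(0,r)\cdot e^{-1/4}c_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}(b)]
Suppose that one of the two potentials has a comb with $\sum h_m/|m\omega|<\infty$. By Lemma~\ref{lemG}, $P_t(0)\ge c_0:=|a(0)|^2/\|a\|^2$. Take an integer $\Delta$ so large that
\[
M=\lfloor e^{2\Delta}\rfloor\qquad\text{satisfies}\qquad\Gamma:=\tfrac13e^{-3}c_0^3M>1 .
\]
Then take $J$ so large that Lemma~\ref{lemM} applies on $R_J$. Given a cascade $\cC$ from level $J$, put $\cL_s=\cC_{J+s\Delta}$ and $t_s=e^{2(J+s\Delta)}$. Since $\#\cC_j$ is nonincreasing, $\size\cC\le\Delta\sum_s\#\cL_s$.

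We attach a positive integer $\tau$ to each entry of these lists. On $\cL_0$ it is chosen below. If $r\in\cL_{s+1}$ is the sum of the group $(r_a)$ in $\cL_s$, we set
\[
\sigma(r)=\sum_a\tau(r_a),\qquad\tau(r)=\lceil\sigma(r)/M\rceil .
\]
For $r\in\cL_s$ write $W(r)=P_{\tau(r)t_s}(r)$. We claim that, with $C_1=C_1(\Delta,c_0)$,
\begin{equation}\label{vertex}
W(r)\ge\Gamma e^{-C_1(\sigma(r)-\tau(r))}\prod_aW(r_a),\qquad r\in\cL_{s+1}.
\end{equation}
First, \eqref{join} for the decomposition $r=r+0$ gives $W(r)\ge c_0e^{-3\tau(r)}P_t(r)$ for all $t\le\tau(r)t_{s+1}$. If $\sigma(r)=1$, the group consists of $r$ alone. We then take $t=Mt_s$ and use Lemma~\ref{lemM}. If $\sigma(r)\ge2$, we take $t=\sigma(r)t_s$ and use \eqref{join}, which gives $W(r)\ge c_0e^{-6\sigma(r)}\prod W(r_a)$. In this case $\sigma(r)-\tau(r)\ge\sigma(r)/3$, and \eqref{vertex} follows.

Multiply \eqref{vertex} over all entries. The differences $\sigma-\tau$ telescope, and $W\le1$ on the last list. Thus
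\begin{equation}\label{count}
\Big(\frac{\size\cC}\Delta-\#\cL_0\Big)\log\Gamma\le\sum_{n\in\cL_0}\Big(C_1\tau(n)+\log\frac1{W(n)}\Big).
\end{equation}

For the first potential, take $\tau=1$ on $\cL_0$. Paths with one jump give $P_1(n)\ge e^{E_0-1/4}v(n)$. So $W(n)\ge c_1e^{-\kappa|n|}$ by \eqref{join}, with $c_1>0$ independent of $J$. Since $\#\cL_0\le\mass\cC/\ell_J$, \eqref{count} yields
\[
B_J\,\Delta^{-1}\log\Gamma\le\kappa+O(1/\ell_J).
\]
Letting $J\to\infty$ and then $\Delta\to\infty$, we obtain $2B(\omega)\le\kappa$.

For the second potential, take $\tau(n)=|n|$ on $\cL_0$. Writing $n$ as a sum of $|n|$ unit vectors in \eqref{join} gives $W(n)\ge e^{-C_2|n|}$, with $C_2$ depending on $J$ but not on $n\in R_J$. Now \eqref{count} shows that $B_J<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}(c)]
Let $H_j(q)$ be the $j$-th height of the potential $2q\cos x$, $q>0$. We use three classical facts on the Mathieu equation \cite{LK,MS}. All gaps are open; $\gamma_j\sim c_jq^j$ with $c_j>0$ as $q\to0$; and as $q\to\infty$,
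\[
E_0=-2q+\sqrt q+O(1),\qquad E_j^\pm=-2q+(2j\pm1)\sqrt q+O(1).
\]
The number $L(-2q)$ is the mean of the positive periodic solution of $y'+y^2=2q(1+\cos x)$. Since $y\le2\sqrt q$ and $y^2$ has mean $2q$, we have $L(-2q)\ge\sqrt q$. As $L$ decreases on $(-\infty,E_0)$, Lemma~\ref{lemH} now gives $H_j(q)\ge c_j'\min(q^j,q^{1/2})$ for all $q>0$.

By scaling, the potential $2\ve e^{-\kappa|r|}\cos(r\omega x)$ has $h_{jr}=|r\omega|H_j(q)$, where $q=\ve e^{-\kappa|r|}/(r\omega)^2$. Along a sequence of $r$ that realizes $\beta$,
\[
\limsup\frac1{|jr|}\log\frac1{h_{jr}}\le\max\Big(\kappa-\big(2-\tfrac1j\big)\beta,\ \frac\kappa{2j}\Big).
\]
For large fixed $j$, the right side is less than $\rho$.
\end{proof}

\section{From Combs to Potentials}\label{secI}

We recall some facts from inverse spectral theory. A closed set $\cS$ is \emph{homogeneous} if there is $c>0$ with $|\cS\cap(E-\delta,E+\delta)|\ge c\delta$ for all $E\in\cS$ and $\delta>0$. Let $m_\pm$ be the half-line Weyl functions and $G=-1/(m_++m_-)$. A potential is reflectionless on a set if $m_+=-\overline{m_-}$ almost everywhere on it. Its Dirichlet data consist of the point $\mu_j\in[E_j^-,E_j^+]$ separating the parts of each gap where $G<0$ and $G>0$, together with a sign. If $\mu_j$ is interior, the sign records which of $m_\pm$ has a pole there.
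\begin{enumerate}[(i)]
\item If $\cS$ is homogeneous, $\min\cS=0$, and $\sum\gamma_j<\infty$, then each choice of Dirichlet data belongs to exactly one $V\in\cR(\cS)$. Moreover, $\|V\|_\infty\le\sum\gamma_j$ and
\[
G(E)=\frac1{2\sqrt{-E}}\prod_j\frac{\mu_j-E}{\sqrt{(E_j^--E)(E_j^+-E)}}\qquad\text{\cite{SY}.}
\]
\item If there are finitely many gaps, translation on $\cR(\cS)$ is conjugate to the linear flow with frequencies $2k_j$ on a torus \cite{IM,SY}.
\item A locally uniform limit of uniformly bounded potentials, all reflectionless on a Borel set $A$, is reflectionless on $A$ \cite{K2}.
\end{enumerate}

Assume the hypotheses of Theorem~\ref{thmI}(a). Put $4\delta=\kappa-\rho-2\beta$ and $\rho'=\rho+\delta$. There is $a>0$ such that the numbers $u_m=ae^{-(\beta+\delta)|m|}$ satisfy
\begin{equation}\label{sep}
|k_m-k_l|>u_mu_l\qquad(m\ne l).
\end{equation}
With $t_m=h_m/u_m^2$ and $\ve_0$ small,
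\begin{equation}\label{small}
\sum_mt_me^{\rho'|m|}\le\ve a^{-2}\sum_me^{-\delta|m|}\le\frac1{10}.
\end{equation}

Let $z:\Omega\to\C_+$ be the conformal map that is symmetric about the imaginary axis and has $z(iy)\sim iy$ at infinity. The slits correspond to open intervals of $\R$. If $\tilde\cS$ is the complement of these intervals, then $\cS=\{z^2\mid z\in\tilde\cS\}$. Let $\Omega_N$, $z_N$, $\cS_N$ be the objects obtained by keeping only the slits with $|m|\le N$.

\begin{lemma}\label{lemS}
The set $\cS$ is homogeneous. The gaps of $\cS$ and of $\cS_N$ obey $\gamma_m\le C(1+k_m)h_m$. If $h_m>0$, the edges of the $m$-th gap of $\cS_N$ converge to $E_m^\pm$.
\end{lemma}

\begin{proof}
The positive harmonic function $\Phi_m(k)=h_m\Im k/|k-k_m|^2$ is at least $1$ on the $m$-th slit, so it bounds the harmonic measure of that slit. The set $\{\Phi_m>t_m\}$ is a disc of diameter $u_m^2$ tangent to $\R$ at $k_m$. By \eqref{sep}, these discs are disjoint.

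Let $x\in\tilde\cS$ and $y>0$. Seen from $x+iy$, the interval with label $m$ thus has harmonic measure at most $t_m$, with at most one exception. The exceptional interval lies on one side of $x$, so its harmonic measure is at most $1/2$. Hence $\tilde\cS$ has harmonic measure at least $2/5$. The complement of $(x-2y,x+2y)$ has harmonic measure less than $3/10$, so $|\tilde\cS\cap(x-2y,x+2y)|\ge y/10$. Thus $\tilde\cS$ is homogeneous, and so is its image under squaring.

Harmonic measure seen from $iy$, multiplied by $\pi y$, tends to length as $y\to\infty$. So the $m$-th interval has length at most $\pi h_m$. Comparing $\Omega$ with $\C_+$ in the same way, the part of $\tilde\cS$ between $0$ and that interval has length at most $k_m$. This gives the bound on $\gamma_m$, and the same argument applies to $\cS_N$.

By the kernel theorem, $z_N\to z$ on $\Omega$. The normalization survives the limit because $|\Im z_N(k)-\Im k|\le\max h_m$. The harmonic measures of the $m$-th slit in $\Omega_N$ and in $\Omega$ differ by at most $\sum_{|l|>N}\Phi_l\to0$. So the Poisson integrals of the corresponding intervals converge, and with them the endpoints.
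\end{proof}

\begin{prop}\label{propF}
There is a family $\{V_c\}\subset\cR(\cS_N)\cap\cP(\omega,C\ve,\rho)$, invariant under translation and continuously parametrized by a torus, with $C$ independent of $N$. If the bases $k_j=-k_{-j}$ of the slits are moved slightly, the family remains defined, translation invariant, and contained in the corresponding isospectral torus, and $V_c(x)$ is jointly continuous in $c$, $x$, and the bases.
\end{prop}

\begin{proof}
Let $\cJ=\{j\mid0<|j|\le N,\ h_j>0\}$, and let $\Sigma$ be the complement in $\C$ of the segments $k_j+i[-h_j,h_j]$, $j\in\cJ$. By reflection, $E(k)=z_N(k)^2$ extends to an even holomorphic function on $\Sigma$. It is bounded near the segments, and $E(k)=k^2+e_0+O(k^{-2})$ with $e_0\in\R$. For a function $\chi$ on $\Sigma$ write
\[
\chi_j^\pm(t)=\chi(k_j+ih_jt\pm0),\qquad-1<t<1 .
\]
Since $E$ is real on the segments and $E(-\bar k)=\overline{E(k)}$, we have $E^+_j(t)=E^-_{-j}(t)$ for these boundary values.

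\emph{The gluing problem.} Let $\cE$ be the space of Cauchy integrals
\[
\sum_{j\in\cJ}\frac{h_j}\pi\int_{-1}^1\frac{f_j(s)\,ds}{k-k_j-ih_js},\qquad f_j\in L^2(-1,1).
\]
These are the holomorphic functions on $\Sigma$ that vanish at infinity and are locally of Hardy class $H^2$ on both sides of each line $k_j+i\R$. Given unimodular numbers $c_j$ with $c_jc_{-j}=-1$, we seek $\chi\in1+\cE$ with
\begin{equation}\label{glue}
\chi_j^+=\zeta_j\chi_{-j}^-,\qquad\zeta_j=c_je^{-2ik_jx},\qquad j\in\cJ .
\end{equation}
By the Plemelj formulas, $\chi_j^\pm=\pm f_j+Tf_j+g_j$. Here $Tf(t)=\frac1{\pi i}\,\mathrm{p.v.}\!\int_{-1}^1\frac{f(s)}{t-s}\,ds$ is a self-adjoint contraction, and
\begin{equation}\label{eqg}
g_j(t)=1+\sum_{l\ne j}\frac{h_l}\pi\int_{-1}^1\frac{f_l(s)\,ds}{k_j-k_l+i(h_jt-h_ls)} .
\end{equation}
As $\zeta_j\zeta_{-j}=-1$, the conditions \eqref{glue} are equivalent to $f_j=\zeta_j(Tf_{-j}+g_{-j})$ for all $j$. Solving the equations for $j$ and $-j$ together, we rewrite them as
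\begin{equation}\label{eqf}
f_j=(1+T^2)^{-1}(\zeta_jg_{-j}-Tg_j).
\end{equation}
In particular, $\|f_j\|_2\le\|g_j\|_2+\|g_{-j}\|_2$. Substituting \eqref{eqf} into \eqref{eqg} gives an equation $g=1+\mathcal Kg$. In the norm $\max_ju_j\|g_j\|_2$, \eqref{sep} and \eqref{small} give
\begin{equation}\label{contr}
\|\mathcal K\|\le\frac4\pi\sum_l\frac{h_l}{u_l^2}\le\frac12 .
\end{equation}
Thus \eqref{glue} has a unique solution $\chi(x,k)=1+\chi_1(x)/k+\cdots$, smooth in $x$, and it has no nonzero solution in $\cE$. Uniqueness implies $\chi(x,k)=\overline{\chi(x,-\bar k)}$. Hence
\[
V_c=e_0+2i\partial_x\chi_1
\]
is real. It is quasiperiodic and depends continuously on all parameters. Translating it amounts to changing $c$.

\emph{The spectrum of $V_c$.} The function $\psi=e^{ikx}\chi$ obeys the conditions $\psi_j^+=c_j\psi_{-j}^-$, which do not involve $x$. So do $\partial_x^2\psi$ and $E\psi$. Therefore
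\[
e^{-ikx}\big(-\partial_x^2+V_c-E(k)\big)\psi=-\partial_x^2\chi-2ik\,\partial_x\chi+(V_c+k^2-E)\chi
\]
satisfies \eqref{glue}. It vanishes at infinity by the choice of $V_c$. So it lies in $\cE$, and hence is zero.

For $k\in\Omega_N$ outside a discrete set, $\chi(\cdot,\pm k)$ are nonzero quasiperiodic functions. Thus $\psi(\cdot,\pm k)$ are the Weyl solutions at $\pm\infty$ for the energy $E(k)$, and $L(E(k))=\Im k$. The spectrum is the support of the Laplacian of $L$, so it equals $\cS_N$. For real $k$ we have $\psi(x,-k)=\overline{\psi(x,k)}$, which is the reflectionless condition. Hence $V_c\in\cR(\cS_N)$. Nothing so far is affected by a small move of the bases.

\emph{Fourier coefficients.} Now use $2k_j=j\omega$ to write $\zeta_j=c_je^{-ij\theta}$ with $\theta=\omega x$. We solve \eqref{eqg} and \eqref{eqf} again, in Fourier series on $\T^\nu$ with coefficients in $L^2(-1,1)$, using the norm $\|g\|_{\rho'}=\sum_ne^{\rho'|n|}\|\hat g(n)\|_2$. Multiplication by $\zeta_l$ has norm at most $e^{\rho'|l|}$. This puts a factor $e^{\rho'|l|}$ into the sum in \eqref{contr}, which \eqref{small} allows. We obtain $u_j\|g_j\|_{\rho'}\le3a$. Since $\chi_1=\sum_l\frac{h_l}\pi\int f_l$,
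\[
\sum_ne^{\rho'|n|}|\hat\chi_1(n)|\le C\sum_l\frac{h_l}{u_l}e^{\rho'|l|}\le C\ve .
\]
The mean $e_0$ of $V_c$ is $O(\ve)$ by (i) and Lemma~\ref{lemS}. As $\rho'=\rho+\delta$, we conclude that $V_c\in\cP(\omega,C\ve,\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmI}(a)]
Move the bases of the slits of $\Omega_N$ so that the positive ones become rationally independent, and call the resulting spectrum $\cS_N'$. The gap edges of a finite comb depend continuously on the bases. We can thus make the move so small that the edges change by at most $1/N$ in total, and every $V_c$ changes by at most $1/N$ on $[-N,N]$. By (ii), translation is minimal on $\cR(\cS_N')$. The compact invariant family of Proposition~\ref{propF} is therefore all of $\cR(\cS_N')$.

Let $V\in\cR(\cS)$. By Lemma~\ref{lemS} and (i), there are uniformly bounded $V_N\in\cR(\cS_N')$ whose Dirichlet data converge to those of $V$. The set $\cP(\omega,C\ve,\rho)$ is compact, so a subsequence converges locally uniformly to some $\tilde V\in\cP(\omega,C\ve,\rho)$. We show that $\tilde V=V$.

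By Lemma~\ref{lemS}, $|\cS_N'\triangle\cS|\to0$, and we may assume that these measures are summable along the subsequence. Applying (iii) to the intersections of its tails shows that $\tilde V$ is reflectionless on $\cS$. The Weyl functions of $V_N$ converge to those of $\tilde V$, and the products in (i) converge by Lemma~\ref{lemS}. So $\tilde V$ and $V$ have the same $G$. This function determines the essential spectrum, and an almost periodic operator has no discrete spectrum. Hence $\tilde V\in\cR(\cS)$, with the same points $\mu_j$ as $V$. If $\mu_j$ is interior to its gap, then one of the two Weyl functions of $V_N$, the same for all large $N$, has no spectral mass near $\mu_j$. This passes to the limit, so the signs agree too. By (i), $\tilde V=V$.
\end{proof}

\section{Two-Gap Examples}\label{secT}

Consider a comb whose only slits lie at $\pm k_n$ and $\pm k_l$, with $k_n,k_l>0$. By the Its--Matveev formula \cite{IM}, $\cR(\cS)$ consists of the potentials
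\begin{equation}\label{IM}
\mathrm{const}-2\partial_x^2\log\vartheta(\alpha_1+2k_nx,\ \alpha_2+2k_lx),\qquad
\vartheta(\alpha)=\sum_{N\in\Z^2}e^{-Q(N)+iN\alpha},\qquad\alpha\in\R^2 .
\end{equation}
Here $-2Q$ is the quadratic form of the period matrix, with the $a$-cycles lying over the gaps and the $a$-periods normalized to $2\pi i$.

The form $Q$ can be read off from the comb. The spectral curve, cut along the $a$-cycles, is the domain $\Sigma\cup\{\infty\}$ of Section~\ref{secI}. Let $\sigma$ minimize the logarithmic energy among signed measures with charges $\pm N_1$ on the segments at $\pm k_n$ and $\pm N_2$ on those at $\pm k_l$. Its potential takes constant values $\pm\phi_1,\pm\phi_2$ on the segments. Hence $\big(\int(k-k')^{-1}d\sigma(k')\big)dk$ is the holomorphic differential with $a$-periods $2\pi iN_j$, and its $b$-periods are $-2\phi_j$. So $Q(N)=N_1\phi_1+N_2\phi_2$ is half the energy of $\sigma$.

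Suppose that $k_n,k_l$ stay in a compact subset of $(0,\infty)$, that both heights equal $h$, and that $d=|k_n-k_l|$ satisfies $h\ll d\le1$. The segments are then far apart compared with their length. So the least energy differs by $O(|N|^2)$ from the energy of the corresponding combination of their equilibrium measures. This gives
\begin{equation}\label{Q}
Q(N)=(N_1^2+N_2^2)\log\frac dh+(N_1+N_2)^2\log\frac1d+O(|N|^2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmI}(b)]
Choose $y_0,y$ with $\max(\kappa-2\beta,0)<y_0<y<\min(\rho,2y_0)$. Let $r$ run through a sequence with $r\omega\to0$ that realizes $\beta$. Choose lattice vectors $n=r/2+O(1)$ with $n\omega\ge1$, and put $l=n-r$. Then $d=|r\omega|/2$. Let
\[
h=de^{-A},\qquad A=y_0|r|/2 .
\]
Since $\beta+y_0/2>\kappa/2$ and $|n|,|l|=|r|/2+O(1)$, this comb satisfies $h_m\le\ve e^{-\kappa|m|}$ for large $|r|$.

Consider the entire function $F(\theta)=\vartheta(\pi+n\theta,l\theta)$. It is positive on $\R^\nu$ and real on $i\R^\nu$. At $\theta=iy\sgn r$, with the sign taken in each coordinate, \eqref{Q} shows that its $N$-th term is
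\[
(-1)^{N_1}\exp\Big(-A\big(N_1^2+N_2^2+\tfrac y{y_0}(N_1-N_2)\big)-(N_1+N_2)^2\log\tfrac1d+O(|N|^2)\Big).
\]
Since $1<y/y_0<2$ and $A\to\infty$, the negative term $N=(-1,1)$ eventually dominates the sum of all the others. So $F$ has a zero $\theta_0$ in the tube $\max_a|\Im\theta_a|<\rho$.

Suppose that the potential \eqref{IM} with $\alpha=(\pi,0)$ lies in some $\cP(\omega,C,\rho)$. Then $U=\mathrm{const}-2(\omega\cdot\nabla)^2\log F$ extends holomorphically to this tube. The function $x\mapsto F(\theta_0+\omega x)$ does not vanish identically. Otherwise $F$ would vanish on $\theta_0+\R^\nu$ by density, and hence everywhere. Its zero at $x=0$ thus gives $U(\theta_0+\omega x)$ a double pole, which is a contradiction.
\end{proof}

\end{document}
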